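# Least-Action Selection of Fluctuating Endpoints as a Common Origin of Noise, Friction, and Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuating endpoints in Hamilton's principle were recently shown to induce a random force, to first order in the displacement and with friction added separately. We prove that endpoint fluctuations can generate the whole Langevin equation. A conservative system with $D$ degrees of freedom moves through short time intervals, and in each it takes the path of least action to one of $N\ge2$ randomly displaced endpoints. As $D\to\infty$, it acquires additive white noise and friction, with mean-square error $O(D^{-1/2})$ per coordinate, for interacting and nonconvex potentials. The endpoint covariance fixes both the friction tensor and a single temperature. An H-theorem holds, and every stationary state obeys the fluctuation–dissipation relation in the limit. The system reaches the Gibbs distribution whenever ordinary Langevin dynamics does so at a size-independent rate.

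---

Hamilton's principle joins two configurations by a path that makes the action

$$\mathcal A[q]=\int_0^\tau\Big(\tfrac12|\dot q|^2-V(q)\Big)dt \tag{1}$$

stationary. Here $q\in\mathbb R^D$ collects mass-weighted coordinates. On that path the action equals the principal function $S(q_i,q_f)$. Moving the final point by $\eta$ has two first-order effects:

$$\delta S=p_f\cdot\eta,\qquad \delta p_f=(\nabla^2S)\,\eta . \tag{2}$$

From these relations Monroy [1] derived a random force filtered by the Hessian of $S$. That result is linear in $\eta$ and confined to one smooth Hamilton–Jacobi branch. Damping enters as a separate Rayleigh term, and no temperature or equilibrium state is derived. A sequel [2] treats more general boundary sources but leaves their constitutive law open.

Our starting point is that $\delta S$ also ranks the endpoints. When several are admissible, least action favours those displaced against the momentum. We prove that this bias supplies the friction required by the fluctuation–dissipation relation.

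The classical derivations of that relation assume a thermally distributed environment [3–5]. Selection among random trials has been studied in optimization. For $V=0$ and isotropic Gaussian displacements, our rule is the $(1,N)$ evolution strategy on a sphere, and our temperature corresponds to its known residual distance [6]. Overdamped Langevin descriptions of selection with small steps appear in [7,8], and high-dimensional diffusion limits of Metropolis chains in [9,10]. Here the selection criterion is the mechanical action, the dynamics is inertial, and no target distribution is prescribed. The derivation follows the chain

$$\{\eta_j\}\ \Rightarrow\ \{\delta S_j\}\ \Rightarrow\ \eta_*\ \Rightarrow\ \text{friction and noise}\ \Rightarrow\ e^{-H/T}, \tag{3}$$

with $H=\frac12|p|^2+V(q)$ and $k_B=1$. Complete proofs are in the Supplemental Material.

***Variational boundary fluctuations.*** Let $z_k=(q_k,p_k)$ be the state at time $t_k=k\tau$. Hamilton's equations would carry it in time $\tau$ to a nominal state $\hat z_k=(\hat q_k,\hat p_k)$. At each step, draw $N$ fresh independent displacements $\eta_1,\dots,\eta_N$ from a fixed centred law, which we call the halo. The system follows the path that minimizes $\mathcal A$ among all paths from $q_k$ to the set $\{\hat q_k+\eta_j\}$:

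$$\eta_*=\operatorname*{arg\,min}_{\eta_j}S(q_k,\hat q_k+\eta_j),\qquad q_{k+1}=\hat q_k+\eta_*,\qquad p_{k+1}=\nabla S(q_k,q_{k+1}). \tag{4}$$

Gradients of $S$ act on the final point. The trajectory is continuous and obeys Newton's equation within each interval. Relative to [1], the rule makes two additional modelling assumptions: the boundary problem is renewed, and more than one endpoint is admissible.

Fix $N\ge2$, and let $c$ be the mean of the largest of $N$ independent standard normal variables. For example, $c=1/\sqrt\pi$ when $N=2$. In terms of the halo covariance $\Sigma$, define

$$\boxed{\;T=\frac{\operatorname{tr}\Sigma}{4c^2\tau^2},\qquad \Gamma=\frac{2c^2}{\tau}\,\frac{\Sigma}{\operatorname{tr}\Sigma}\;} \tag{5}$$

We assume the following, with positive constants independent of $D$.

- **(A1)** $V\in C^2$, $V(0)=0$, and $\|\nabla^2V\|\le\omega^2$ in operator norm. Both $V(q)$ and $q\cdot\nabla V(q)$ are at least $a|q|^2-a'D$.
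- **(A2)** $\eta=\Sigma^{1/2}X$, where $X$ has a rotation-invariant density, $\mathbb E|X|^2=D$, and $\operatorname{Var}|X|^2\le a''D$.
- **(A3)** $T$ is fixed, and the eigenvalues of $\Gamma$ lie in $[\gamma_-,\gamma_+]$.

Condition (A1) allows multiwell potentials with lattice or mean-field interactions. Condition (A2) includes Gaussian halos and halos uniform in an ellipsoid. Under (A3), the renewal rate $1/\tau=\operatorname{tr}\Gamma/2c^2$ is extensive.

***Hamilton–Jacobi propagation.*** Without renewal or selection, the inherited force can be found exactly. Let $S(q,t)$ be a smooth solution of the Hamilton–Jacobi equation, and let $\dot q=\nabla S(q+\eta(t),t)$. Differentiating and using $\partial_t\nabla S+(\nabla^2S)\nabla S=-\nabla V$ gives

$$\ddot q=-\nabla V(q+\eta)+\nabla^2S(q+\eta,t)\,\dot\eta . \tag{6}$$

At first order, the extra force is $(\nabla^2S)\dot\eta-(\nabla^2V)\eta$. By the Riccati equation $D_t\nabla^2S+(\nabla^2S)^2=-\nabla^2V$, this is the central Eq. (16) of [1] with $\eta\to-\eta$. It has zero mean at that order, and it becomes singular at a caustic.

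Renewal avoids caustics. For $\omega\tau<1$, each pair of endpoints is joined by a unique extremal, which minimizes the action. For displacements of any size,

$$\Big|\nabla S(q,\hat q+\eta)-\hat p-\frac\eta\tau\Big|\le\omega^2\tau|\eta|, \tag{7}$$

$$\Big|S(q,\hat q+\eta)-S(q,\hat q)-\hat p\cdot\eta-\frac{|\eta|^2}{2\tau}\Big|\le\frac{\omega^2\tau}{2}|\eta|^2 . \tag{8}$$

The Hessian filter therefore equals $1/\tau$ up to a relative error $\omega^2\tau^2$, in every state. This is why the limiting noise is additive.

***Emergent force and friction.*** The origin of Eq. (5) is visible at leading order, where the rule minimizes $\hat p\cdot\eta_j$. A Gaussian displacement splits into a multiple of $\Sigma\hat p$ and a part independent of $\hat p\cdot\eta$. Selection acts only on the first part and produces the mean force

$$\frac{\mathbb E\eta_*}{\tau^2}\simeq-\frac{c\,\Sigma\hat p}{\tau^2\sqrt{\hat p\cdot\Sigma\hat p}}=-\sqrt{\frac{T}{\theta(\hat p)}}\;\Gamma\hat p,\qquad \theta(p)=\frac{p\cdot\Gamma p}{\operatorname{tr}\Gamma}. \tag{9}$$

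Here $\theta$ is a weighted kinetic temperature. The other $D-1$ directions give momentum noise with covariance $\Sigma/\tau^3=2T\Gamma$ per unit time. Friction and noise thus carry the same tensor, although the halo may be anisotropic.

***Stochastic limit.*** We compare the rule (4) with the ordinary Langevin equation

$$dQ=P\,dt,\qquad dP=-\nabla V(Q)\,dt-\Gamma P\,dt+\sqrt{2T\Gamma}\,dW, \tag{10}$$

whose equilibrium is the Gibbs law $\pi\propto e^{-H/T}$, and with

$$dQ=P\,dt,\qquad dP=-\nabla V(Q)\,dt-\sqrt{T/\theta(P)}\;\Gamma P\,dt+\sqrt{2T\Gamma}\,dW. \tag{11}$$

The friction in (11) is set to zero at $P=0$. Throughout, $D$ is sufficiently large. The constants $C$ and $\lambda>0$ may depend on $N$, on the constants in (A1)–(A3), and on the numbers $R$ and $\ell$ below. They never depend on $D$ or $t$.

**Theorem 1 (Langevin limit).** *Suppose $\mathbb E|z_0|^2\le RD$. The sequence (4) can be coupled to a Brownian motion so that the solution $Z=(Q,P)$ of (11) with $Z(0)=z_0$ satisfies*

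$$\frac1D\,\mathbb E\max_{t_k\le t}|z_k-Z(t_k)|^2\le\frac{Ce^{Ct}}{\sqrt D}\qquad\text{for all }t\ge0. \tag{12}$$

*If $z_0$ has law $\pi$, the same bound holds with the ordinary Langevin equation (10) in place of (11).*

Away from equilibrium, the two equations can be distinguished. Itô's formula for (11) gives

$$\frac{d}{dt}\mathbb EH=\operatorname{tr}\Gamma\,\big(T-\mathbb E\sqrt{T\theta}\big), \tag{13}$$

whereas (10) gives $\operatorname{tr}\Gamma\,(T-\mathbb E\theta)$. A small temperature mismatch therefore drives half the usual energy flux.

***Thermalization.*** The difference between (10) and (11) is transient. Let $\mathcal F_t$ be the relative entropy of the law of $Z(t)$ with respect to $\pi$, which is its excess free energy in units of $T$. Measure the temperature mismatch by

$$\Phi=\sqrt{\theta/T}+\sqrt{T/\theta}-2\ \ge 0 .$$

Let $Y^j$ solve (10) from the state $z_j$ at time $t_j$, with the Brownian motion of Theorem 1. For a fixed window length $\ell$, put

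$$d_j=\frac1D\,\mathbb E\max_{t_j\le t_k\le t_j+\ell}|z_k-Y^j(t_k)|^2 .$$

**Theorem 2 (H-theorem).** *Let $z_0$ be deterministic, with $|z_0|^2\le RD$. Then $\mathcal F_1\le CD$, and for $1\le s\le t$,*

$$\mathcal F_t+(\operatorname{tr}\Gamma-\gamma_+)\int_s^t\mathbb E\,\Phi(P_r)\,dr\le\mathcal F_s+2\gamma_+(t-s). \tag{14}$$

*Moreover, for all $t\ge 0$,*

$$\tau\sum_{t_j\le t}d_j\le C+\frac{Ce^{Ct}}{\sqrt D}. \tag{15}$$

The last term in (14) is not extensive, so the free energy per coordinate is nonincreasing in the limit $D\to\infty$. In the same limit, (15) bounds the accumulated departure from ordinary Langevin dynamics uniformly in time.

For convergence to Gibbs, we require that (10) itself relax at a size-independent rate. Let $W_2$ be the quadratic Wasserstein distance, and let $\mu_t$ be the law obtained by evolving $\mu$ under (10). The condition is that, for some $\ell$ independent of $D$,

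$$W_2(\mu_\ell,\pi)\le\tfrac12W_2(\mu,\pi)\quad\text{for all }\mu . \tag{16}$$

Guillin and Monmarché [11, Theorem 1] prove $W_2(\mu_t,\pi)\le Ce^{-\lambda t}W_2(\mu,\pi)$, uniformly in the particle number, for scalar friction and mean-field systems satisfying their Assumption 1. That class includes nonconvex confinement with weak interaction, and it therefore satisfies (16).

**Theorem 3 (equilibrium).** *The dynamics (4) has stationary laws. Let $\nu_D$ be any choice of them.*

*(a) Started from $\nu_D$, the dynamics can be coupled to a solution $Y$ of (10) so that, for every fixed $\ell$, $\max_{t_k\le\ell}|z_k-Y(t_k)|^2/D\to0$ in probability as $D\to\infty$.*

*(b) Assume also (16). For every deterministic $z_0$ with $|z_0|^2\le RD$,*

$$\frac1DW_2^2(\operatorname{law}z_k,\pi)\le Ce^{-\lambda t_k}+\frac{Ce^{Ct_k}}{\sqrt D}. \tag{17}$$

*Furthermore, $z\sim\nu_D$ and $z'\sim\pi$ can be coupled so that $|z-z'|^2/D\to0$ in probability.*

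Part (a) gives the fluctuation–dissipation relation with no mixing assumption. Part (b) gives the Gibbs state both when $D\to\infty$ is taken first and when the finite system is already stationary.

***Harmonic oscillator benchmark.*** For $V=\omega^2|q|^2/2$, the Hessian filter is $\omega\cot\omega\tau$, and

$$q_{k+1}=\hat q_k+\eta_*,\qquad p_{k+1}=\hat p_k+\omega\cot(\omega\tau)\,\eta_* .$$

If $N=1$, then $\eta_*$ is centred and independent of the state. The mean energy grows by exactly $\omega^2\operatorname{tr}\Sigma/(2\sin^2\omega\tau)$ in every interval, so the condition $N\ge2$ cannot be dropped.

For $N\ge2$, Eq. (10) separates in the eigenbasis of $\Gamma$ into oscillators with damping in $[\gamma_-,\gamma_+]$. Two solutions driven by the same noise converge at a uniform exponential rate, so (16) holds.

Now give half the oscillators halo variance $\sigma_1^2$ and the other half $\sigma_2^2$. With one common Rayleigh coefficient added by hand, the two groups would settle at temperatures in the ratio $\sigma_1^2:\sigma_2^2$. Under least-action selection, their friction coefficients take that ratio. Both groups reach the same temperature, $T=D(\sigma_1^2+\sigma_2^2)/(8c^2\tau^2)$, although no force couples them.

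***Outlook.*** The rule (4) is a model of boundary uncertainty, and we have not derived it from a microscopic environment. It refers to the specific Lagrangian in (1). Adding a total time derivative changes the ranking of endpoints, which is how the rule singles out a rest frame for the friction. We do not claim that the exponent in (12) is optimal. Non-elliptical halos, singular interactions, and continuum fields remain open.

***Conclusion.*** Endpoint fluctuations, renewed in time and resolved by least action, determine the noise, the friction, and the temperature of a large mechanical system. This extends the first-order force of [1] to complete Langevin dynamics, with quantitative error bounds and convergence to thermal equilibrium.

---

## Supplemental Material

Rescale $q$ and $V$ so that $T=1$. Write

$$B=\Gamma^{1/2},\qquad\Lambda=\operatorname{tr}\Gamma=2c^2/\tau,\qquad\langle z\rangle=(D+|z|^2)^{1/2}.$$

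Both $\Lambda$ and $1/\tau$ are comparable to $D$. The symbol $C_t$ denotes a bound of the form $Ce^{Ct}$, and $\mathbb E_k$ denotes expectation given the history up to $t_k$.

Since $V\ge-a'D$, the Hessian bound gives $|\nabla V(0)|^2\le2\omega^2a'D$. Hence $|\nabla V|\le C\langle z\rangle$ and $|z|^2/C-CD\le H\le C\langle z\rangle^2$. The entropy inequality $\frac12\int H\,d\mu\le\mathrm{KL}(\mu\|\pi)+\ln\int e^{H/2}d\pi$ then yields

$$\int|z|^2d\mu\le C\,[\mathrm{KL}(\mu\|\pi)+D]. \tag{S1}$$

The friction in (11) is $-b(P)$, where $b(p)=\Gamma p/\sqrt{\theta(p)}$ is a subgradient of the convex function $\sqrt\Lambda\,|Bp|$. Thus

$$|b|\le C\sqrt D,\qquad (p-p')\cdot[b(p)-b(p')]\ge0 . \tag{S2}$$

Girsanov's theorem gives weak existence for (11), and (S2) gives pathwise uniqueness. There is therefore a unique strong solution. By Gronwall's inequality, $\mathbb E\sup_{s\le t}|Z(s)|^2\le C_tD$.

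### S1. Finite endpoint displacements

For $\omega\tau<1$, Wirtinger's inequality makes $\mathcal A$ strictly convex and coercive on paths with fixed ends. Its unique extremal is its minimizer.

Take two extremals with the same initial point and with final points differing by $\eta$. Their difference $y$ satisfies $|\ddot y|\le\omega^2|y|$. Comparison with linear interpolation gives

$$\max|y|\le|\eta|+\tfrac18\omega^2\tau^2\max|y|,$$

so $\max|y|\le\frac87|\eta|$. The identity $\dot y(\tau)-\eta/\tau=\tau^{-1}\int_0^\tau s\,\ddot y(s)\,ds$ proves (7). Integrating (7) along a segment proves (8).

The same estimate shows that $S(q,\cdot)$ is strictly convex. Its level sets are null, so ties in (4) have probability zero.

### S2. One selection step

Put $\kappa_j=\eta_j/\tau=\sqrt{2\tau}BX_j$, and let $\kappa=\eta_*/\tau$ be the selected kick. In this section the current state is fixed.

**Lemma.** *For every vector $w$,*

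$$\mathbb E(w\cdot\kappa)^2\le C\tau|w|^2,\qquad\mathbb E|\kappa|^4\le C,\qquad\mathbb E|\kappa|^2\ge2c^2 . \tag{S3}$$

*On an extended probability space, there is a standard Gaussian vector $G$ such that*

$$\kappa=-\tau b(\hat p)+\sqrt{2\tau}BG+\tau\beta+r, \tag{S4}$$

*where $\beta$ depends only on the state, and*

$$|\beta|^2\le C+\frac{CD}{1+|\hat p|},\qquad\mathbb Er=0,\qquad\mathbb E|r|^2\le C\tau . \tag{S5}$$

*Proof. Moments.* A nonnegative function of the selected candidate is at most its sum over all $N$ candidates. This gives the first two bounds in (S3), and also $|\mathbb EX_*|\le\sqrt N$.

A uniform unit vector $n$ satisfies

$$\mathbb E(n\cdot\Gamma n)^2=\frac{\Lambda^2+2\operatorname{tr}\Gamma^2}{D(D+2)}.$$

With (A2), this implies $\operatorname{Var}(X\cdot\Gamma X)\le CD$. Since $\mathbb E|\kappa_j|^2=4c^2$,

$$\mathbb E\max_j\big||\kappa_j|^2-4c^2\big|\le C\sqrt\tau . \tag{S6}$$

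The third bound in (S3) follows.

*Gaussian coupling.* Let $g_j$ have the direction of $X_j$ and an independent $\chi_D$-distributed length. Then $g_j$ is standard Gaussian. The inequality $(x-\sqrt D)^2\le(x^2-D)^2/D$ for $x\ge0$ gives $\mathbb E|X_j-g_j|^2\le C$.

The selected vector $g_*$ has density at most $N$ relative to the standard Gaussian, so its relative entropy is at most $\ln N$. Talagrand's Gaussian inequality $W_2^2\le2\,\mathrm{KL}$ [12] provides a standard Gaussian $G$ with $\mathbb E|g_*-G|^2\le2\ln N$. The coupling can be chosen measurably in the state. Then

$$r=\sqrt{2\tau}B(X_*-\mathbb EX_*-G)$$

has the properties in (S5).

*Mean.* Suppose $\hat p\ne0$, and let $e=B\hat p/|B\hat p|$. By (8), the rule minimizes $s_j=e\cdot X_j+y_j$, where

$$y_j=\frac{\frac12(|\kappa_j|^2-4c^2)+O(\tau^2|\kappa_j|^2)}{\sqrt{2\tau}\,|B\hat p|}.$$

By (S6), $\delta:=\mathbb E\max_j|y_j|\le C/|\hat p|$.

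Rotation invariance gives $\mathbb E\min_jv\cdot X_j=-c'|v|$ for every vector $v$, with a constant $c'$. The difference $X_j-g_j$ is also rotation invariant, so $\mathbb E[e\cdot(X_j-g_j)]^2\le C/D$ and $|c'-c|\le C/\sqrt D$.

For any deterministic $w$,

$$w\cdot X_*\ge\min_j(s_j+w\cdot X_j)-\min_js_j .$$

Taking expectations gives

$$w\cdot\mathbb EX_*\ge-c'(|e+w|-1)-2\delta\ge-c'\big(e\cdot w+\tfrac12|w|^2\big)-2\delta .$$

The choice $w=-(\mathbb EX_*+c'e)/c'$ yields

$$|\mathbb EX_*+c'e|^2\le4c'\delta\le C/|\hat p| .$$

Finally, $\sqrt{2\tau}\,cBe=\tau b(\hat p)$, so (S4) holds with $\beta=\sqrt{2/\tau}\,B(\mathbb EX_*+ce)$. The last estimate proves (S5) for $|\hat p|\ge1$. For $|\hat p|<1$, use $|\mathbb EX_*|\le\sqrt N$, taking $e=0$ if $\hat p=0$. ∎

### S3. Proof of Theorem 1

Apply the lemma at every step. From now on, the subscript on $\kappa_k,G_k,\beta_k,r_k$ denotes the step. Each $G_k$ is standard Gaussian and independent of the past. Inserting independent Brownian bridges gives a Brownian motion with $W(t_{k+1})-W(t_k)=\sqrt\tau\,G_k$.

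By Hamilton's equations and (7),

$$\begin{aligned}\hat z_k&=z_k+\tau\big(p_k,-\nabla V(q_k)\big)+O(\tau^2\langle z_k\rangle),\\ z_{k+1}&=\hat z_k+\big(\tau\kappa_k,\ \kappa_k+O(\tau^2|\kappa_k|)\big).\end{aligned} \tag{S7}$$

Equation (S3) gives $|\mathbb E_k\kappa_k|\le C\sqrt\tau$. Hence $\mathbb E_k|z_{k+1}|^2\le(1+C\tau)|z_k|^2+C$, and $\mathbb E\langle z_k\rangle^2\le C_tD$ for $t_k\le t$.

*Small momenta are rare.* Let $\phi(p)=(M^2+|p|^2)^{1/2}$. Apply the inequality $\sqrt{1+x}\ge1+x/2-x^2/2$, valid for $x\ge-1$, with $x=(2\hat p_k\cdot\kappa_k+|\kappa_k|^2)/\phi(\hat p_k)^2$. By (S3),

$$\mathbb E_k\phi(\hat p_k+\kappa_k)-\phi(\hat p_k)\ge-C\sqrt\tau+\frac{c^2-C\tau-CM^{-2}}{\phi(\hat p_k)} .$$

Fix $M$, independently of $D$, so that the numerator is at least $c^2/2$. The function $\phi$ is 1-Lipschitz, and (S7) gives $\mathbb E|\hat p_{k+1}-\hat p_k-\kappa_k|\le C_t\sqrt\tau$. Telescoping yields $\sum_{t_k\le t}\mathbb E[1/\phi(\hat p_k)]\le C_t\sqrt D$. By (S5),

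$$\tau\sum_{t_k\le t}\mathbb E|\beta_k|^2\le C_t\sqrt D . \tag{S8}$$

*Comparison.* Let $\Delta_k=z_k-Z(t_k)$, with momentum component $\Delta_k^p$. Set

$$o_k=\sup_{t_k\le s\le t_{k+1}}|Z(s)-Z(t_k)|+\tau\langle z_k\rangle+|\kappa_k| .$$

Since $D\tau\le C$, we have $\mathbb Eo_k^2\le C_t$. The Gaussian increments in (S4) and (11) cancel, leaving

$$\Delta_{k+1}=\Delta_k+I_k+(0,\,-J_k+\tau\beta_k+r_k),$$

where

$$|I_k|\le C\tau(|\Delta_k|+o_k),\qquad J_k=\int_{t_k}^{t_{k+1}}[b(\hat p_k)-b(P_s)]\,ds .$$

On this interval, $|\Delta_k^p-(\hat p_k-P_s)|\le Co_k$. Thus (S2) gives $\Delta_k^p\cdot J_k\ge-C\tau\sqrt D\,o_k$ and $|J_k|^2\le C\tau$. Squaring,

$$\begin{aligned}|\Delta_{k+1}|^2\le{}&(1+C\tau)|\Delta_k|^2+2\Delta_k^p\cdot r_k+C|r_k|^2\\&+C\tau\big(1+\sqrt D\,o_k+o_k^2+|\beta_k|^2\big).\end{aligned} \tag{S9}$$

The term $\Delta_k^p\cdot r_k$ is a martingale increment. Taking expectations and using (S5), (S8), and Gronwall's inequality gives $\mathbb E|\Delta_k|^2\le C_t\sqrt D$. Doob's inequality then gives

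$$\mathbb E\max_{t_n\le t}\Big|\sum_{k<n}\Delta_k^p\cdot r_k\Big|^2\le C\tau\sum_{t_k\le t}\mathbb E|\Delta_k|^2\le C_t\sqrt D .$$

Summing (S9) and taking the maximum before the expectation proves (12).

*Equilibrium initial data.* Let $Y$ solve (10) with the same noise as $Z$. Then, almost everywhere in time,

$$\frac{d}{dt}|Z-Y|\le C|Z-Y|+|b(p)-\Gamma p|,\qquad|b(p)-\Gamma p|^2\le\gamma_+\Lambda\big(1-\sqrt{\theta(p)}\big)^2 . \tag{S10}$$

Here $p$ may be the momentum of either process, because both friction fields are monotone. If $z_0\sim\pi$, choose the momentum of $Y$, which is standard Gaussian. Then

$$\mathbb E(1-\sqrt\theta)^2\le\mathbb E(1-\theta)^2=\frac{2\operatorname{tr}\Gamma^2}{\Lambda^2}\le \frac CD.$$

Hence $\mathbb E\sup_{s\le t}|Z-Y|^2\le C_t$, which proves the last assertion. ∎

### S4. Proof of Theorem 2

Write $\varepsilon_t=\mathbb E(1-\sqrt{\theta(P_t)})^2$ and $w_t=W_2^2(\operatorname{law}Z(t),\pi)$. Let $\mathbb P_{\rm eq}$ be the stationary path law of (10) on the interval considered.

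We use the standard Girsanov entropy bound [13]. If a process has initial law $\mu$ and solves (10) with an additional adapted force $f$, then its path law satisfies

$$\mathrm{KL}(\mathbb P\|\mathbb P_{\rm eq})\le\mathrm{KL}(\mu\|\pi)+\tfrac14\mathbb E\int f\cdot\Gamma^{-1}f\,dr . \tag{S11}$$

*Finite entropy.* We use a steering coupling of the kind employed in [14]. Couple $z'\sim\pi$ optimally to $Z(s)$, independently of the future noise. Let $x(r)$ be the vector cubic polynomial with $(x,\dot x)=z'-Z(s)$ at time $s$ and $(x,\dot x)=0$ at time $s+\ell$.

The process $Z+(x,\dot x)$ starts with law $\pi$ and ends at $Z(s+\ell)$. It solves (10) with the additional force

$$f=\ddot x+\Gamma\dot x+\nabla V(Q+x)-\nabla V(Q)+\Gamma P-b(P).$$

Relative entropy decreases on taking a marginal, so (S10) and (S11) give

$$\mathcal F_{s+\ell}\le C\Big(w_s+D\int_s^{s+\ell}\varepsilon_r\,dr\Big). \tag{S12}$$

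Taking $s=0$ and $\ell=1$ gives $\mathcal F_1\le CD$.

*Entropy decrease.* The argument uses time reversal, as in entropy balances for velocity-dependent feedback [15]. Put

$$u=\theta^{-1/2},\qquad u_\delta=(\theta+\delta)^{-1/2},\qquad h(p)=(1-u_\delta)p,$$

with $\delta>0$. On $[s,t]$, define

$$\mathcal M=\tfrac12\int h\cdot(dP+\nabla V\,dr+\Gamma P\,dr)-\tfrac14\int h\cdot\Gamma h\,dr .$$

Under $\mathbb P_{\rm eq}$, $e^{\mathcal M}$ is a stochastic exponential. Its conditional mean given $Z(s)$ is therefore at most one.

The law $\mathbb P_{\rm eq}$ is invariant under reversing time and momenta. Since $h$ is odd, this reversal turns $\mathcal M$ into

$$\widetilde{\mathcal M}=-\tfrac12\int h\cdot(dP+\nabla V\,dr)+\int\Big[\tfrac12h\cdot\Gamma P-\operatorname{tr}(\Gamma\nabla h)-\tfrac14h\cdot\Gamma h\Big]dr .$$

The trace term converts the backward Itô integral into a forward one. It follows that $\mathbb E_{\rm eq}[e^{\widetilde{\mathcal M}}\,|\,Z(t)]\le1$.

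Let $\mathbb P$ be the path law of (11), and suppose $\mathcal F_s<\infty$. By (S11), $\mathbb P\ll\mathbb P_{\rm eq}$, so $P_r\neq0$ almost surely for each $r$. For bounded $\varphi$, the entropy inequality gives

$$\mathbb E\big[\varphi(Z(t))+\widetilde{\mathcal M}\big]\le\mathrm{KL}(\mathbb P\|\mathbb P_{\rm eq})+\ln\int e^\varphi d\pi .$$

Optimizing over $\varphi$ yields $\mathcal F_t+\mathbb E\widetilde{\mathcal M}\le\mathrm{KL}(\mathbb P\|\mathbb P_{\rm eq})$.

Under $\mathbb P$, the drift of $dP+\nabla V\,dr$ is $-u\Gamma P\,dr$. Also,

$$\operatorname{tr}(\Gamma\nabla h)=\Lambda(1-u_\delta)+\frac{u_\delta^3|\Gamma p|^2}{\Lambda}\le\Lambda-(\Lambda-\gamma_+)u_\delta .$$

Applying (S11) with $f=(1-u)\Gamma P$, we obtain

$$\begin{aligned}\mathcal F_t-\mathcal F_s\le\mathbb E\int_s^t\Big\{&\Lambda\theta\Big[\tfrac14(1-u)^2-\tfrac12(1+u)(1-u_\delta)+\tfrac14(1-u_\delta)^2\Big]\\&+\Lambda-(\Lambda-\gamma_+)u_\delta\Big\}dr .\end{aligned}$$

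Let $\delta\downarrow0$. The first line is dominated by $C\Lambda(1+\theta)$, and the second converges monotonically. Since $\Phi=u+1/u-2$, the limiting integrand is $-\Lambda\Phi+\gamma_+u$. The bound $u\le\Phi+2$ gives (14). The case $s=1$ shows that $\mathcal F_t$ is finite for all $t\ge1$, so (14) holds as stated.

*Temperature mismatch.* For $t>D$, both (15) and (17) follow from the moment bounds after enlarging $C$. We may thus restrict to times at most $D+\ell$. Equations (14) and (S1) then give $m_t:=\mathbb E\sqrt{\theta(P_t)}\le C$. By Jensen's inequality,

$$(1-m_t)^2=m_t\,(m_t+m_t^{-1}-2)\le C\,\mathbb E\Phi(P_t).$$

Shift $W$ by a path $v$ with square-integrable derivative. By (S2) and Gronwall's inequality, $Z(t)$ changes by at most $C_t\|\dot v\|_{L^2}$. Since $z_0$ is deterministic and $\sqrt\theta=|Bp|/\sqrt\Lambda$, the Gaussian Poincaré inequality on Wiener space gives $\operatorname{Var}\sqrt{\theta(P_t)}\le C_t/D$.

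Hence $\varepsilon_t\le C\,\mathbb E\Phi(P_t)+C_t/D$. Combining this with (14), for $1\le s\le t$,

$$D\int_s^t\varepsilon_r\,dr\le C(\mathcal F_s-\mathcal F_t)+C_t . \tag{S13}$$

In particular, $\int_0^t\varepsilon_r\,dr\le C+C_t/D$. Finally, Theorem 1 and (S10) give

$$d_j\le \frac{C_{t_j+\ell}}{\sqrt D}+C\int_{t_j}^{t_j+\ell}\varepsilon_r\,dr .$$

Multiplying by $\tau$ and summing proves (15). ∎

### S5. Proof of Theorem 3

*Stationary moment bound.* The Hamiltonian flow conserves $H$, so (S3) and (S7) give

$$\mathbb E_kH(z_{k+1})-H(z_k)\le\hat p_k\cdot\mathbb E_k\kappa_k+C\tau^{3/2}\langle z_k\rangle+C .$$

We have $p\cdot b(p)\ge\gamma_-\sqrt D\,|p|$. By (S5), for large $D$,

$$|\hat p_k||\beta_k|\le C|\hat p_k|+C\sqrt{D|\hat p_k|}\le\tfrac12\gamma_-\sqrt D\,|\hat p_k|+C\sqrt D .$$

Therefore

$$\mathbb E_kH(z_{k+1})-H(z_k)\le\tau\Big(-\tfrac12\gamma_-\sqrt D\,|\hat p_k|+C\sqrt\tau\,\langle z_k\rangle+CD\Big). \tag{S14}$$

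Next, let $\psi(z)=q\cdot p/\langle z\rangle$. It satisfies $|\nabla\psi|\le C$ and $\|\nabla^2\psi\|\le C/\sqrt D$. Along the Hamiltonian flow, (A1) gives

$$\dot\psi=\frac{|p|^2-q\cdot\nabla V}{\langle z\rangle}-\frac{(q\cdot p)(z\cdot\dot z)}{\langle z\rangle^3}\le-a\langle z\rangle+C|p|+C\sqrt D .$$

During one interval, the flow moves the state by at most $C\tau\langle z_k\rangle$. By Taylor's formula, passing from $\hat z_k$ to $z_{k+1}$ changes the conditional mean of $\psi$ by at most $C/\sqrt D$. Hence

$$\mathbb E_k\psi(z_{k+1})-\psi(z_k)\le\tau\Big(-\tfrac a2\langle z_k\rangle+C|\hat p_k|+C\sqrt D\Big). \tag{S15}$$

Choose a small fixed $\epsilon>0$, and set $\Psi=H+\epsilon\sqrt D\,\psi+CD$, with $C$ large enough that $\Psi\ge0$. For large $D$, (S14) and (S15) imply

$$\mathbb E_k\Psi(z_{k+1})-\Psi(z_k)\le\tau\Big(-\tfrac14\epsilon a\sqrt D\,\langle z_k\rangle+CD\Big).$$

Thus, from every initial point,

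$$\limsup_{n\to\infty}\frac1n\sum_{k<n}\mathbb E\langle z_k\rangle\le C\sqrt D .$$

The transition kernel is weakly continuous because ties have probability zero. The Krylov–Bogoliubov theorem therefore supplies a stationary law.

For any stationary law $\nu_D$, apply the last bound to $\min(\langle z\rangle,M)$, integrate over the initial point, and let $M\to\infty$. This gives $\int\langle z\rangle\,d\nu_D\le C_0\sqrt D$, with $C_0$ independent of $D$ and $R$. Hence

$$\nu_D(|z|^2>RD)\le C_0/\sqrt R . \tag{S16}$$

*Part (a).* The coupling uses the same kernel at every step. Under $\nu_D$, the quantity

$$\delta_D=\mathbb E\min\Big(1,\ \frac1D\max_{t_j\le t_k\le t_j+\ell}|z_k-Y^j(t_k)|^2\Big)$$

is therefore independent of $j$. Average over $t_j\le t$, condition on $z_0$, and use (15) and (S16):

$$\delta_D\le\frac{C_0}{\sqrt R}+\frac Ct+\frac{C_t}{t\sqrt D}.$$

Letting $D$, then $t$, then $R$ tend to infinity proves (a).

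*Part (b).* Take $\ell$ from (16), and put $s_n=1+n\ell$. Write

$$U_n=w_{s_n},\qquad F_n=\mathcal F_{s_n},\qquad K_n=D\int_{s_n}^{s_{n+1}}\varepsilon_r\,dr .$$

For $s_n\le t$, there are constants $C_1,C_2>0$ such that

$$\begin{aligned}U_{n+1}&\le\tfrac12U_n+C_1K_n&&\text{by (16) and (S10)},\\ F_{n+1}&\le C_1(U_n+K_n)&&\text{by (S12)},\\ F_{n+1}&\le F_n-K_n/C_2+C_t&&\text{by (S13)}.\end{aligned}$$

Choose $0<\alpha\le\frac14$ with $(\alpha+4\alpha C_1)C_1\le(1-\alpha)/C_2$. Add the three inequalities with weights $4\alpha C_1$, $\alpha$, and $1-\alpha$. The total coefficient of $K_n$ is nonpositive, so $E_n=F_n+4\alpha C_1U_n$ satisfies

$$E_{n+1}\le(1-\alpha)E_n+C_t .$$

Since $E_0\le CD$, we get $E_n\le CD(1-\alpha)^n+C_t$. The third inequality gives the same form of bound for $K_n$.

For $s_n\le t\le s_{n+1}$, compare $Z$ with a stationary solution of (10), optimally coupled at time $s_n$. Equation (S10) gives

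$$w_t\le C(U_n+K_n)\le CDe^{-\lambda t}+C_t .$$

For $t\le1$, the final bound follows from the moment estimates. Combining it with (12) proves (17).

Finally, apply (17) to each initial point with $|z_0|^2\le RD$, and average the couplings over $\nu_D$. Stationarity and (S16) give a coupling of $\nu_D$ and $\pi$ with

$$\mathbb E\min\Big(1,\frac{|z-z'|^2}{D}\Big)\le\frac{C_0}{\sqrt R}+Ce^{-\lambda t}+\frac{C_t}{\sqrt D}.$$

Letting $D$, then $t$, then $R$ tend to infinity completes the proof. ∎

---

## References

1. F. Monroy, *Variational Boundary Fluctuations as a First-Principles Origin of Langevin Noise*, arXiv:2605.17621 (2026).
2. F. Monroy, *Variational Openness: An Open Formulation of Hamilton's Principle*, arXiv:2606.08659 (2026).
3. G. W. Ford, M. Kac, and P. Mazur, J. Math. Phys. **6**, 504 (1965).
4. R. Kubo, Rep. Prog. Phys. **29**, 255 (1966).
5. R. Zwanzig, *Nonequilibrium Statistical Mechanics* (Oxford University Press, 2001).
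6. H.-G. Beyer, *The Theory of Evolution Strategies* (Springer, 2001).
7. S. Whitelam, *Why can genetic algorithms work in high-dimensional search spaces?*, arXiv:2606.30619 (2026).
8. X. Li, *Verifier Noise Is a Temperature: Testing Tilt Predictions in Finite-Budget LLM-Guided Search*, arXiv:2611.09699 (2026).
9. G. O. Roberts, A. Gelman, and W. R. Gilks, Ann. Appl. Probab. **7**, 110 (1997).
10. B. Jourdain, T. Lelièvre, and B. Miasojedow, Ann. Appl. Probab. **25**, 2263 (2015).
11. A. Guillin and P. Monmarché, J. Stat. Phys. **185**, 15 (2021); arXiv:2003.00735.
12. M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).
13. J. Lehec, Ann. Inst. H. Poincaré Probab. Statist. **49**, 885 (2013).
14. A. Guillin and F.-Y. Wang, J. Differential Equations **253**, 20 (2012).
15. K. H. Kim and H. Qian, Phys. Rev. Lett. **93**, 120602 (2004).
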